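\documentclass[11pt,reqno]{amsart}
\usepackage[bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\env}{{\bm\eta}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\arm}{0\longleftrightarrow\partial B_r}

\begin{document}

\title[Random walk on dynamical percolation: short proofs]{Random walk on dynamical percolation in Euclidean lattices: short proofs from the backward equation}
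\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a rate-one random walk on dynamical percolation with refresh rate $\mu$. Gu, Jiang, Peres, Shi, Wu, and Yang proved that its mean squared displacement at time $t$ is at least $ct$, uniformly in $\mu$, when $p>p_c(\Z^d)$. For $p=p_c$ and large $t$, they bounded it above by $Ct\mu^{5/132-\epsilon}$ on the triangular lattice and by $Ct\mu^{1/2}\log(1/\mu)$ on $\Z^d$ with $d\ge 11$. We derive these results from one elementary computation with Kolmogorov's backward equation, together with classical estimates for static percolation. The supercritical proof works directly at each fixed time. It needs no evolving sets, correctors or variational formulas, and it does not use reversibility or the Markov property of the environment.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the lattice $\Z^d$ with $d\ge2$, and write $\dist$ for its graph distance. In dynamical percolation with parameters $p$ and $\mu$, every edge carries its own Poisson clock of rate $\mu$. At each ring the edge is resampled, becoming open with probability $p$. We denote the configuration at time $t$ by $\eta_t$, and always take $\eta_0$ to have the invariant product law $\pi_p$. A walker starts from $X_0=0$. At rate $1$ it picks a uniform neighbor, and it moves there if the connecting edge is open at that moment. The model is due to Peres, Stauffer, and Steif \cite{PSS15}. We also consider the triangular lattice $G=\T$, for which $d=2$. There the sites are resampled, and an edge counts as open when both of its endpoints are open.

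It was shown in \cite{PSS15} that $\E[\dist^2(0,X_t)]$ is at most $Ct$ for every $p$, and that it grows like $\mu t$ when $p<p_c$ and $\mu\le1$. The cases $p=p_c$ and $p>p_c$ were told apart by Gu, Jiang, Peres, Shi, Wu, and Yang \cite{GJPSWY}. The purpose of this paper is to give much shorter proofs of their results, which we number as they do. We begin at criticality.

\begin{theorem}\label{t:tri}
Let $G=\T$ and $p=1/2$. For each $\epsilon\in(0,5/132)$, there exists $C=C(\epsilon)<\infty$ such that
\[
\E[\dist^2(0,X_t)]\le Ct\mu^{\frac5{132}-\epsilon},\qquad\forall t\ge\mu^{-8/11},\ \mu\in(0,1/e].
\]
\end{theorem}

\begin{remark}
The description of the walk on $\T$ in \cite{GJPSWY} asks only that the target site be open. The proof there, however, uses that the product of the uniform measure and $\pi_p$ is reversible for the joint process on a torus. This holds for the rule stated above, and fails if a walker on a closed site may step off it. We therefore read their theorem with the symmetric rule, and we prove nothing about the other rule. The issue does not arise on $\Z^d$.
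\end{remark}

\begin{proposition}\label{p:Z2}
Let $G=\Z^2$ and $p=1/2$. There exist $\delta\in(0,1)$ and $C<\infty$ such that
\[
\E[\dist^2(0,X_t)]\le Ct\mu^{\delta},\qquad\forall t\ge\mu^{-1/2},\ \mu\in(0,1/e].
\]
\end{proposition}

\begin{theorem}\label{t:high}
Let $G=\Z^d$ with $d\ge11$, and let $p=p_c(\Z^d)$. There exists $C=C(d)<\infty$ such that
\[
\E[\dist^2(0,X_t)]\le Ct\mu^{1/2}\log(1/\mu),\qquad\forall t\ge\mu^{-1/2},\ \mu\in(0,1/e].
\]
\end{theorem}

Above $p_c$, slowing down the environment costs only a constant factor. This result has the longest proof in \cite{GJPSWY} and the shortest one here.

\begin{theorem}\label{t:lb}
Let $G=\Z^d$ with $d\ge2$, and let $p\in(p_c(\Z^d),1]$. There exists $c=c(d,p)>0$ such that
\[
\E[\dist^2(0,X_t)]\ge ct,\qquad\forall t\ge0,\ \mu>0.
\]
\end{theorem}

\medskip
\noindent{\bf Notations.}
Let $\N=\{1,2,\dots\}$, and let $|\cdot|$ be the Euclidean norm. Edges have unit length, so that $|x|\le\dist(0,x)\le\sqrt d\,|x|$ on both lattices. It is therefore enough to estimate
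\[
\M(t):=\E|X_t|^2 .
\]
For $r\in\N$, the box $B_r$ consists of the vertices whose coordinates lie in $[-r,r]$, where on $\T$ we use the basis $1,e^{i\pi/3}$. Its inner vertex boundary is $\partial B_r$. We write $\P_q$ and $\E_q$ for static percolation with parameter $\min\{q,1\}$. The relation $a\lesssim b$ means $a\le Cb$ for a constant $C$ that is independent of $\mu$, $t$ and $r$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\subsection{Diffusion constant}
The limit $\sigma^2:=\lim_{t\to\infty}t^{-1}\E[\dist^2(0,X_t)]$ exists by \cite{PSS15}, although no proof below uses this fact. For fixed $p$ and $\mu\in(0,1/e]$, the following is known on $\Z^d$.
\begin{itemize}
\item If $0<p<p_c$, then $\sigma^2\asymp\mu$ by \cite{PSS15}.
\item If $p>p_c$, then $\sigma^2\asymp1$ by \cite{PSS15} and Theorem \ref{t:lb}.
\item If $p=p_c$, then $\sigma^2\lesssim\mu^\delta$ for $d=2$ by Proposition \ref{p:Z2}. For $d\ge11$, Zuo and Peres \cite{ZP26} have improved the bound given by Theorem \ref{t:high} to $\sigma^2\asymp\mu^{3/4}$. We do not recover their improvement.
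\end{itemize}

\subsection{Overview and structure}
We fix $t$, condition on the whole environment, and study the function
\[
u_s(x):=\text{the expected position at time $t$ of a walker who is at $x$ at time $s$}.
\]
In Section \ref{s:energy} we show that the variance of $X_t$ is, on average, the time integral of the Dirichlet energy of $u_s$. The same computation gives a diffusive upper bound that can be restricted to large clusters.

In the critical case (Section \ref{s:crit}), we follow \cite{GJPSWY} in confining the walk to the percolation configuration formed by everything that is open at some time in $[0,t]$. A small cluster limits the displacement by its diameter, and Section \ref{s:energy} handles the large ones. This removes the need for Gaussian tail bounds and for lower bounds on arm probabilities. A doubling inequality then takes us to later times.

The supercritical case (Section \ref{s:sup}) can be read right after Lemma \ref{l:energy}(a). Since $u_s$ stays within distance $t$ of the identity map, it changes by almost $2n$ along every open crossing of a very large box $B_n$. There are order $n^{d-1}$ disjoint crossings, so the energy of $u_s$ per site is bounded below. The way in which $u_s$ depends on the environment after time $s$ is irrelevant, and this is why $\mu$ never appears.

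\subsection{Related works}
The proof of Theorem \ref{t:lb} in \cite{GJPSWY} refines the method of Peres, Sousi, and Steif \cite{PSS20}. It combines evolving sets, the Diaconis--Fill coupling and an isoperimetric theorem of Pete \cite{Pet08}, and then uses the existence of $\sigma^2$ and a Markov type inequality to reach all times.

The closest work is that of Zuo and Peres \cite{ZP26}. Following Kipnis and Varadhan \cite{KV86} and De Masi, Ferrari, Goldstein, and Wick \cite{DFGW89}, they prove a variational formula for the diffusion constant. It bounds $\sigma^2$ from below by the value of a static problem, and so provides the shortest earlier route to Theorem \ref{t:lb} that we know. That route passes through the self-adjoint generator of the environment seen from the walker, its spectral gap, a Poisson equation and a martingale approximation. One must then show that the static value is positive, and return from $t=\infty$ to finite $t$. Our argument shares the idea of comparing with a static energy, but of these steps it keeps only the static one.

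Several ingredients have older sources. Lemma \ref{l:energy}(a) is a finite-time form of the familiar expression for the limiting covariance as the energy of harmonic coordinates. For time-dependent conductances, see Andres, Chiarini, Deuschel, and Slowik \cite{ACDS18} and Biskup and Rodriguez \cite{BR18}. At a finite time, the construction of those coordinates can be avoided. Bounding a conductivity by counting disjoint crossings goes back to Grimmett and Kesten \cite{GK84} and Chayes and Chayes \cite{CC86}. Lemma \ref{l:double} is the simplest instance of Ball's Markov type inequality \cite{Bal92}, which was applied to this model in \cite{PSS15}. Finally, our verifications of Assumption \ref{a:arm} condense those in \cite{GJPSWY}, where the argument for $d\ge11$ is credited to Nazarov.

\section{Backward equation: two energy estimates}\label{s:energy}

Throughout this section $t>0$ is fixed and $p$ is arbitrary. Let $\E^\env$ denote expectation given the entire environment $\env=(\eta_s)_{s\ge0}$. Set $c_s(x,y):=1/\deg(G)$ if $\{x,y\}$ is an open edge at time $s$, and $c_s(x,y):=0$ otherwise. These rates are symmetric and satisfy $\sum_yc_s(x,y)\le1$. Given $\env$, the walk has generator
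\[
L_sf(x):=\sum_yc_s(x,y)\big(f(y)-f(x)\big).
\]
For $0\le s\le t$, define
\begin{align*}
u_s(x)&:=\E^\env[X_t\mid X_s=x], & m_s(x)&:=u_s(x)-x,\\
v_s(x)&:=\E^\env\big[|X_t|^2\mid X_s=x\big]-|u_s(x)|^2, & g_s(x,y)&:=u_s(y)-u_s(x).
\end{align*}
The number of steps during $[0,t]$ is dominated by a Poisson variable of mean $t$. Hence
\begin{equation}\label{e:bounded}
|m_s(x)|\le t,\qquad 0\le v_s(x)\le t+t^2 .
\end{equation}
The fields $c_s$, $m_s$, $v_s$ and $g_s$ are \emph{covariant}: translating the environment merely translates their arguments. Since the law of $\env$ is translation invariant, so are their joint laws.

Let $\HH$ be the configuration in which an edge of $\Z^d$, or a site of $\T$, is open if it is open in $\eta_s$ for some $s\in[0,t]$. Let $D_t(x)\in[0,\infty]$ be the Euclidean diameter of the set of vertices joined to $x$ by open edges of $\HH$, including $x$ itself. We abbreviate $D_t:=D_t(0)$.

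\begin{lemma}\label{l:energy}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\displaystyle \M(t)\ge\E[v_0(0)]=\int_0^t\E\Big[\sum_yc_s(0,y)\,|g_s(0,y)|^2\Big]\dd s$.
\item[(b)] $\E\big[|X_t|^2\,\mathbf 1\{D_t>r\}\big]\le t\,\P(D_t>r)$ for every $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F(x,y)$ is covariant and bounded on pairs of neighbors, and that $F(x,y)=-F(y,x)$ whenever $c_s(x,y)>0$. Translating by $-y$ gives
\[
\E[c_s(0,y)F(0,y)]=\E[c_s(-y,0)F(-y,0)]=-\E[c_s(0,-y)F(0,-y)].
\]
Summing over $y$, we obtain the mass-transport identity
\begin{equation}\label{e:cancel}
\E\Big[\sum_yc_s(0,y)F(0,y)\Big]=0 .
\end{equation}

\smallskip
(a) Both $u_s$ and $v_s+|u_s|^2$ are conditional expectations of functions of $X_t$. So they are Lipschitz in $s$ at each site, and solve the backward equation $-\partial_sf_s=L_sf_s$ for almost every $s$. Expanding the square shows that
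\[
L_s|u_s|^2(0)=2u_s(0)\cdot L_su_s(0)+\sum_yc_s(0,y)|g_s(0,y)|^2 .
\]
Therefore
\begin{equation}\label{e:v}
-\partial_sv_s(0)=\sum_yc_s(0,y)\Big[v_s(y)-v_s(0)+|g_s(0,y)|^2\Big].
\end{equation}
Integrate over $[0,t]$, using $v_t=0$, and take expectations. The term $v_s(y)-v_s(0)$ disappears by \eqref{e:cancel}. This proves the equality in (a), and the inequality follows from $\E^\env|X_t|^2=v_0(0)+|m_0(0)|^2$.

\smallskip
(b) Write $g=g_s(0,y)$. The backward equation and the relation $m_s(0)-m_s(y)=y-g$ give
\begin{equation}\label{e:m}
\begin{split}
-\partial_s|m_s(0)|^2&=\sum_yc_s(0,y)\,2m_s(0)\cdot g\\
&=\sum_yc_s(0,y)\Big[\big(m_s(0)+m_s(y)\big)\cdot g+(y-g)\cdot g\Big].
\end{split}
\end{equation}
Let $\chi(x):=\mathbf 1\{D_t(x)>r\}$. This field is covariant, and $\chi(x)=\chi(y)$ whenever $c_s(x,y)>0$ for some $s\le t$. Thus \eqref{e:cancel} applies to
\[
F(x,y)=\chi(x)\Big[v_s(y)-v_s(x)+2\big(m_s(x)+m_s(y)\big)\cdot g_s(x,y)\Big].
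\]
Add twice \eqref{e:m} to \eqref{e:v}, multiply by $\chi(0)$, integrate over $[0,t]$, and take expectations. As $v_t$ and $m_t$ vanish, we get
\[
\E\Big[\chi(0)\big(v_0(0)+2|m_0(0)|^2\big)\Big]=\int_0^t\E\Big[\chi(0)\sum_yc_s(0,y)\big(2y\cdot g-|g|^2\big)\Big]\dd s .
\]
The left side is at least $\E[\chi(0)|X_t|^2]$. The right side is at most $t\,\E[\chi(0)]$, because $2y\cdot g-|g|^2\le|y|^2=1$.
\end{proof}

\section{Critical case: proofs of Theorems \ref{t:tri} and \ref{t:high}}\label{s:crit}

\subsection{A general upper bound}
In this section $p=p_c(G)$. The only static information we need is an upper bound on the one-arm probability slightly above $p_c$.

\begin{assumption}\label{a:arm}
There exist $\alpha\in(0,2]$ and $\gamma>0$ such that
\[
\P_{p_c+r^{-\gamma}}(\arm)\lesssim r^{-\alpha},\qquad\forall r\in\N.
\]
\end{assumption}

\begin{proposition}\label{p:general}
Suppose that Assumption \ref{a:arm} holds. For $t\ge1$ and $\mu\in(0,1/e]$, put $T:=\min\{t,\mu^{-2/(2+\gamma)}\}$. Then
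\[
\frac{\M(t)}t\lesssim
\begin{cases}
T^{-\alpha/2},&\text{if }\alpha<2,\\
T^{-1}(1+\log T),&\text{if }\alpha=2.
\end{cases}
\]
\end{proposition}

For $\alpha<2$, this also gives the more detailed bound of \cite[Proposition 2.1]{GJPSWY}, with $\gamma=1/\tilde\nu$ in their notation and with a smaller power of the logarithm. We first show that doubling the time at most doubles $\M$.

\begin{lemma}\label{l:double}
For every $t>0$, we have $\M(2t)\le2\M(t)$.
\end{lemma}

\begin{proof}
Let $P^\env(x,y)$ be the probability, given $\env$, of moving from $x$ at time $0$ to $y$ at time $t$. Given also the rings $s_1<\dots<s_k$ of the walker's clock, the transition matrix is the product $(I+L_{s_1})\cdots(I+L_{s_k})$ of symmetric matrices. Hence reversing $\env$ in time on $[0,t]$ transposes $P^\env$. This reversal preserves the law of the environment, and so does the shift $\tau_x$ that moves $x$ to the origin. Consequently, for every bounded measurable $f$,
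\[
\E\big[f(\tau_x\eta_t)P^\env(0,x)\big]=\E\big[f(\tau_x\eta_0)P^\env(x,0)\big]=\E\big[f(\eta_0)P^\env(0,-x)\big].
\]
In other words, with $\xi:=\tau_{X_t}\eta_t$, the pair $(X_t,\xi)$ has the same law as $(-X_t,\eta_0)$. In particular $\xi$ has law $\pi_p$.

Let $h(\eta_0):=\E[X_t\mid\eta_0]$. The Markov property of $(X_s,\eta_s)_{s\ge0}$ at time $t$ yields $\E|X_{2t}-X_t|^2=\M(t)$ and
\[
\E\big[X_t\cdot(X_{2t}-X_t)\big]=\E[X_t\cdot h(\xi)]=-\E[X_t\cdot h(\eta_0)]=-\E|h(\eta_0)|^2\le0 .
\]
The lemma follows by expanding $|X_t+(X_{2t}-X_t)|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:general}]
Choose an integer $k\ge0$ such that $s:=2^{-k}t\in(T/2,T]$, and consider $\HH$ for the interval $[0,s]$. The walk remains in the $\HH$-cluster of the origin, so $|X_s|\le D_s$. We use this on the event $\{D_s\le\sqrt s\}$, and Lemma \ref{l:energy}(b) on its complement, to obtain
\begin{equation}\label{e:min}
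\M(s)\le\E\big[\min\{D_s^2,s\}\big].
\end{equation}
An edge or site that is open in $\HH$ was either open initially or resampled before time $s$. Thus $\HH$ is a Bernoulli percolation with parameter at most $p_c+\mu T$. If the origin is not connected to $\partial B_r$ in $\HH$, then $D_s\le2dr$. The tail-sum formula therefore turns \eqref{e:min} into
\[
\M(s)\lesssim1+\sum_{1\le r<\sqrt T}r\,\P_{p_c+\mu T}(\arm)\lesssim1+\sum_{1\le r<\sqrt T}r^{1-\alpha}.
\]
The second step uses Assumption \ref{a:arm} and the inequalities $\mu T\le T^{-\gamma/2}\le r^{-\gamma}$. The right side is $O(T^{1-\alpha/2})$ if $\alpha<2$, and $O(1+\log T)$ if $\alpha=2$. Finally, Lemma \ref{l:double} gives $\M(t)/t\le\M(s)/s\le2\M(s)/T$.
\end{proof}

\subsection{Proof of Theorem \ref{t:tri}}
Let $\ell(q)$ be the characteristic length of site percolation on $\T$. We quote three facts, all of which are surveyed in \cite{Nol08}.
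\begin{itemize}
\item As $r\to\infty$, we have $\P_{1/2}(\arm)=r^{-5/48+o(1)}$, by Lawler, Schramm, and Werner \cite{LSW02}.
\item As $q\downarrow1/2$, we have $\ell(q)=(q-1/2)^{-4/3+o(1)}$, by Smirnov and Werner \cite{SW01}.
\item Uniformly in $q>1/2$ and $r\le\ell(q)$, we have $\P_q(\arm)\lesssim\P_{1/2}(\arm)$, by Kesten \cite[Theorem 1]{Kes87}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:tri}]
If $\gamma>3/4$, then $\ell(1/2+r^{-\gamma})\ge r$ for all large $r$. Hence Assumption \ref{a:arm} holds for any $\alpha\in(0,5/48)$ and $\gamma>3/4$. For $t\ge\mu^{-8/11}\ge\mu^{-2/(2+\gamma)}$, Proposition \ref{p:general} gives $\M(t)\lesssim t\mu^{\alpha/(2+\gamma)}$. The exponent tends to $5/132$ as $\alpha\uparrow5/48$ and $\gamma\downarrow3/4$.
\end{proof}

On $\Z^d$ we check Assumption \ref{a:arm} with $\gamma=2$ by thinning. Let $q:=\min\{p_c+r^{-2},1\}$, sample $\omega$ from $\P_q$, and keep each open edge independently with probability $p_c/q$. The resulting configuration $\omega'$ is critical. Given $\omega$, any chosen open path with at most $9r^2$ edges survives in $\omega'$ with probability at least
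\begin{equation}\label{e:thin}
(p_c/q)^{9r^2}\ge e^{-9/p_c}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:Z2}]
By \cite[Theorem 11.89]{Gri99}, there exists $\alpha\in(0,2)$ such that $\P_{1/2}(\arm)\lesssim r^{-\alpha}$. A self-avoiding path in $B_r$ has at most $9r^2$ edges, so \eqref{e:thin} extends this bound to $\P_q$. Apply Proposition \ref{p:general} with $\gamma=2$, and take $\delta=\alpha/4$.
\end{proof}

\subsection{Proof of Theorem \ref{t:high}}
For $d\ge11$, Fitzner and van der Hofstad \cite{FvdH17} verified the hypotheses of two theorems of Kozma and Nachmias, namely \cite[Theorem 1]{KN11} and \cite[Theorem 1.2]{KN09}. These state that
\begin{equation}\label{e:KN}
\P_{p_c}(\arm)\lesssim r^{-2},\qquad\P_{p_c}(H_n)\lesssim n^{-1}.
\end{equation}
Here $H_n$ is the event that some vertex is at distance exactly $n$ from $0$ in the graph of open edges.

\begin{proof}[Proof of Theorem \ref{t:high}]
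Suppose that $\arm$ in $\omega$. Choose a shortest open path from $0$ to $\partial B_r$, and cut it after $r^2$ edges if it is longer. The remaining path is a geodesic of $\omega$. If it survives, it is also a geodesic of $\omega'$, so either $\arm$ or $H_{r^2}$ occurs in $\omega'$. By \eqref{e:thin} and \eqref{e:KN},
\[
\P_q(\arm)\le e^{9/p_c}\big(\P_{p_c}(\arm)+\P_{p_c}(H_{r^2})\big)\lesssim r^{-2}.
\]
Thus Assumption \ref{a:arm} holds with $\alpha=\gamma=2$. For $t\ge\mu^{-1/2}$, Proposition \ref{p:general} applies with $T=\mu^{-1/2}$ and gives the theorem.
\end{proof}

\section{Supercritical case: proof of Theorem \ref{t:lb}}\label{s:sup}

\subsection{Disjoint crossings}
For a bond configuration $\omega$ on $\Z^d$, let $N_n(\omega)$ be the largest number of edge-disjoint open paths in $B_n$ from the face $\{x_1=-n\}$ to the face $\{x_1=n\}$. In place of the isoperimetric theorem used in \cite{GJPSWY}, we need only the following textbook fact about a single Bernoulli configuration. For $d\ge3$, both results rest on the theorem of Grimmett and Marstrand \cite{GM90}.

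\begin{theorem}[{\cite[Theorem 7.68]{Gri99}; for $d=2$, see also Lemma 11.22 there}]\label{t:cross}
Let $d\ge2$ and $p>p_c(\Z^d)$. There exists $\beta=\beta(d,p)>0$ such that $\P_p(N_n\ge\beta n^{d-1})\to1$ as $n\to\infty$.
\end{theorem}

In particular,
\[
\kappa=\kappa(d,p):=\liminf_{n\to\infty}\frac{\E_p[N_n]}{(2n)^{d-1}}>0 .
\]

\subsection{Proof of Theorem \ref{t:lb}}
\begin{proof}
Fix $t>0$ and $s\in[0,t]$, and use the notation of Section \ref{s:energy}. If an open path of $\eta_s$ crosses $B_n$ from $a$ to $b$, then $|u_s(b)-u_s(a)|\ge2n-2t$ by \eqref{e:bounded}. So the values of $|g_s|$ on the edges of this path add up to at least $2n-2t$. We sum over $N_n(\eta_s)$ edge-disjoint crossings. Each of their edges appears twice on the left side below, with weight $1/(2d)$ each time, and hence
\[
\sum_{x\in B_n}\sum_yc_s(x,y)\,|g_s(x,y)|\ge\frac{2n-2t}{d}\,N_n(\eta_s).
\]
Now take expectations. By covariance, all $(2n+1)^d$ vertices $x$ contribute equally to the left side. On the right side, $\eta_s$ has law $\pi_p$. Dividing by $(2n+1)^d$ and letting $n\to\infty$ with $t$ fixed, we find
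\[
\E\Big[\sum_yc_s(0,y)\,|g_s(0,y)|\Big]\ge\frac\kappa d .
\]
Since $\sum_yc_s(0,y)\le1$, Lemma \ref{l:energy}(a) and the Cauchy--Schwarz inequality give
\[
\E[\dist^2(0,X_t)]\ge\M(t)\ge\int_0^t\Big(\E\Big[\sum_yc_s(0,y)\,|g_s(0,y)|\Big]\Big)^2\dd s\ge\frac{\kappa^2}{d^2}\,t .
\]
This proves the theorem with $c=\kappa^2/d^2$.
\end{proof}

\begin{remark}
The proof used two properties of the environment: the law of $\env$ is invariant under spatial translations, and each $\eta_s$ has law $\pi_p$. The same bound therefore holds for every jointly measurable dynamics with these properties, whether or not it is Markovian or reversible. Examples include the frozen environment and exclusion dynamics on the edges. Moreover, the bound already holds for $\E[v_0(0)]$, the mean of the quenched variance of $X_t$.
\end{remark}

\end{document}
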